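\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nt}[thm]{Notation}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\nphi}{\mathfrak{n}_{\varphi}}
\newcommand{\nhat}{\mathfrak{n}_{\hat\varphi}}
\newcommand{\ICM}{\mathrm{IC}(M)}
\newcommand{\ICMM}{\mathrm{IC}(M,M_1)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of the Plancherel--Godement Theorem\\ for Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
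We give a short proof of Caspers' Plancherel--Godement theorem for a locally compact quantum group with a compact quantum subgroup. The subgroup determines a projection in the dual von Neumann algebra. We disintegrate this algebra under the central support of the projection and obtain the spherical Fourier transform as a corner. The argument needs no weights on C$^*$-algebras, no induced representations and no unimodularity.

\medskip
\noindent\emph{Mathematics Subject Classification:} 46L67; 43A90.
\end{abstract}

\section{Introduction}

Let $K$ be a compact subgroup of a locally compact group $G$. When convolution of bi-$K$-invariant functions is commutative, $(G,K)$ is a Gelfand pair, and the Plancherel--Godement theorem expands $L^2(K\backslash G/K)$ in positive definite spherical functions, see \cite[Theorem~6.4.5]{Dij}.

Quantum Gelfand pairs were first treated in the compact case, by Hopf-algebraic means, see for instance \cite{Koo}. For the locally compact quantum groups $(M,\Delta)$ of Kustermans and Vaes \cite{KV,KVII}, Desmedt \cite{Des} proved a Plancherel theorem under the assumption that the dual $\hat M$ is of type~I. Caspers \cite[Theorem~7.1]{Cas} then obtained the spherical version. A compact quantum subgroup gives a projection $p\in\hat M$, and his theorem only requires the corner $\hat N=p\hat Mp$ to be of type~I.

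Caspers' proof, which is the only one we know of, begins inside this corner. It constructs a weight on a universal C$^*$-version $\hat N_u$ of $\hat N$, identifies its W$^*$-lift, and applies Desmedt's decomposition theorem for C$^*$-algebraic weights \cite[Theorem~3.4.5]{Des}. This yields representations of $\hat N_u$, whereas the theorem concerns corepresentations of $M$. The representations must therefore be shown to factor through the reduced algebra and be induced along a Hilbert module. Afterwards the measurable structure and the intertwiner have to be extended to the induced spaces. Sections~4--6 of \cite{Cas} prepare these steps.

All of these steps disappear if one disintegrates first and takes the corner afterwards. If $z$ is the central support of $p$, then $\hat Mz$ is of type~I because $p\hat Mp$ is. The fibres of $\hat Mz$ already are corepresentations of $M$, and the fibres of $p$ project onto their invariant vectors. Since $p$ commutes with the density of the dual Haar weight, the theorem follows on multiplying Hilbert--Schmidt operators by $p$. We obtain all five assertions of \cite[Theorem~7.1]{Cas} from one argument, and we can drop two of its hypotheses: unimodularity and the separability of $\hat N_u$. A misprinted definition in \cite{Cas} is corrected in Remark~\ref{RmkE}.

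The ingredients are not new. Cutting a Plancherel decomposition by $p$ is how Caspers proves the last assertion of his theorem, where all of $\hat M$ is of type~I. Our contribution is the observation that this method, applied to $\hat Mz$, proves the whole theorem. Passing from a corner to the ideal it generates is a standard device; for classical Gelfand pairs compare \cite[Remark~2.6]{HLS}. Combining a central decomposition with a Radon--Nikodym derivative is Desmedt's method, and the reduction theory is that of \cite[Chapters~7 and~8]{DixC}. The modular invariance of $p$ is in \cite{Cas} for unimodular quantum groups and in \cite[Theorem~3.1]{FK} in general. We prove each of these ingredients in the form we need, so that no theorem of \cite{Cas}, \cite{Des} or \cite{FK} is assumed.

\subsection*{Structure of the paper}

Section~\ref{SectPre} lists the general facts that we quote. Section~\ref{SectSph} introduces the spherical objects and expresses them through $p$. Section~\ref{SectCen} disintegrates a type~I summand of $\hat M$. The theorem is stated and proved in Section~\ref{SectPG}, and Section~\ref{SectEx} gives an example in which $\hat N$ is of type~I and $\hat M$ is not.

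\section{Preliminaries and notation}\label{SectPre}

We write $\iota$ for an identity map, $[\,\cdot\,]$ for a closed linear span and $A\cdot B$ for the closure of $AB$. Inner products are linear in the first variable. For Hilbert spaces $\mathcal L_0\subseteq\mathcal L$ we identify $\mathcal L\otimes\overline{\mathcal L_0}$ with the Hilbert--Schmidt operators $B_2(\mathcal L_0,\mathcal L)\subseteq B_2(\mathcal L)$. For a weight $\phi$ we put $\mathfrak n_\phi=\{x\mid\phi(x^*x)<\infty\}$.

\subsection*{Quantum groups}

The following material is in \cite[Section~1]{KVII} and \cite[Section~8]{KV}. Let $(M,\Delta)$ be a locally compact quantum group with left Haar weight $\varphi$ and GNS-map $\Lambda\colon\nphi\to\cH$. Let $\tau$ be its scaling group, and let $\sigma$ and $\sigma'$ be the modular groups of the left and right Haar weights. Then
\begin{equation}\label{EqnQG}
\Delta\tau_t=(\sigma_t\otimes\sigma'_{-t})\Delta,\qquad
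M=\overline{\operatorname{span}}^{\,\sigma\text{-weak}}\{(\iota\otimes\omega)\Delta(x)\mid x\in M,\ \omega\in M_*\}.
\end{equation}
Objects of the dual $(\hat M,\hat\Delta)$ carry a hat, and $W\in M\otimes\hat M$ is the multiplicative unitary. Its slices are $\sigma$-weakly dense in $M$ and in $\hat M$. The map $\lambda(\omega)=(\omega\otimes\iota)(W)$ is an injective homomorphism from $M_*$, with product $\omega*\theta=(\omega\otimes\theta)\Delta$, to $\hat M$.

\subsection*{The dual weight}

Let $\cI$ be the set of $\omega\in M_*$ for which there is a vector $\xi(\omega)$ with $\omega(x^*)=\langle\xi(\omega),\Lambda(x)\rangle$ for all $x\in\nphi$. It is dense in $M_*$. The GNS-map $\hat\Lambda\colon\nhat\to\cH$ of $\hat\varphi$ has $\lambda(\cI)$ as a $\sigma$-strong-$*$/norm core, and $\hat\Lambda(\lambda(\omega))=\xi(\omega)$. We denote its modular conjugation by $\hat J$. It is well known that
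\begin{equation}\label{EqnI}
\cI=\{\omega\in M_*\mid\lambda(\omega)\in\nhat\}.
\end{equation}
Indeed, by biduality the elements $x=(\iota\otimes\theta)(W^*)$, $\theta\in\hat\cI$, form a core for $\Lambda$, and $\Lambda(x)=\hat\xi(\theta)$. If $\lambda(\omega)\in\nhat$, then $\omega(x^*)=\overline{\theta(\lambda(\omega)^*)}=\langle\hat\Lambda(\lambda(\omega)),\Lambda(x)\rangle$ on this core, so $\omega\in\cI$.

\subsection*{Corepresentations}

A corepresentation is a unitary $U\in M\otimes B(\cH_U)$ with $(\Delta\otimes\iota)(U)=U_{13}U_{23}$. Intertwiners and invariant subspaces of $U$ are those of the operators $(\omega\otimes\iota)(U)$. The set $M_*^\sharp=\{\omega\mid\lambda(\omega)^*\in\lambda(M_*)\}$ is dense in $M_*$, and it is a $*$-algebra with $\lambda(\omega^*)=\lambda(\omega)^*$. Its enveloping C$^*$-algebra is $\hat M_u$. The map $\lambda$ extends to a representation $\hat\vartheta$ of $\hat M_u$ whose range is the norm closure of $\lambda(M_*)$. By \cite{Kus}, the formula $\pi(\omega)=(\omega\otimes\iota)(U)$, $\omega\in M_*^\sharp$, gives a bijection between corepresentations $U$ and non-degenerate representations $\pi$ of $\hat M_u$.

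The set $\ICM$ of classes of irreducible corepresentations is thus the spectrum of $\hat M_u$. For separable $\hat M_u$ it carries the Mackey Borel structure: a set is Borel if, for all $1\le n\le\infty$, its preimage in the standard Borel space $\mathrm{Irr}_n$ of irreducible representations on $\ell^2_n$ is Borel. A $\sigma$-finite measure is called standard if it is carried by a standard Borel subset.

\subsection*{Von Neumann algebras and Borel spaces}

Besides the elementary calculus of direct integrals \cite[Part~II]{DixW}, we use the following facts. All weights and traces in them are normal, semi-finite and faithful.
\begin{enumerate}\itemsep=2pt
\item[(A)] A type~I von Neumann algebra with separable predual is isomorphic to an algebra $\bigoplus_{1\le n\le\infty}L^\infty(X_n,m)\otimes B(\ell^2_n)$, where $m$ is a finite measure on a standard Borel space $X=\bigsqcup_nX_n$ \cite[Theorem~V.1.27]{TakI}.
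\item[(B)] A representation of a separable C$^*$-algebra by decomposable operators is a direct integral of representations \cite[8.3.1]{DixC}. A strongly convergent sequence of decomposable operators has a subsequence that converges strongly in almost every fibre \cite[Part~II, Chapter~2]{DixW}.
\item[(C)] An injective Borel map between standard Borel spaces has Borel image \cite[Corollary~15.2]{Kec}.
\item[(D)] If $\phi$ is a weight and $\tr$ a trace, there is a unique strictly positive self-adjoint affiliated operator $h$, the density of $\phi$, such that $\phi(x^*x)=\sup_{\varepsilon>0}\tr(xh_\varepsilon x^*)$ for all $x$, where $h_\varepsilon=h(1+\varepsilon h)^{-1}$. Moreover $\sigma^\phi_t(x)=h^{it}xh^{-it}$ \cite[Theorems~5.12 and~4.6]{PT}.
\item[(E)] If a projection $q$ is fixed by $\sigma^\phi$ and $x\in\mathfrak n_\phi$, then $xq\in\mathfrak n_\phi$ and $\Lambda_\phi(xq)=J_\phi qJ_\phi\Lambda_\phi(x)$ \cite[Lemma~VIII.3.18]{TakII}.
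\end{enumerate}

\section{The spherical projection}\label{SectSph}

\begin{nt}
From now on $(M_1,\Delta_1)$ is a compact closed quantum subgroup of $(M,\Delta)$, with Haar state $\varphi_1$ and multiplicative unitary $W_1$. So we are given an injective normal unital $*$-homomorphism $\hat\pi\colon\hat M_1\to\hat M$ that intertwines the comultiplications. Such a map also intertwines the scaling groups \cite[Proposition~5.45]{KV}. Put
\[
L=\hat\pi(\hat M_1),\qquad V=(\iota\otimes\hat\pi)(W_1),\qquad p=(\varphi_1\otimes\iota)(V).
\]
\end{nt}

Since $\omega*\varphi_1=\varphi_1*\omega=\omega(1)\varphi_1$ for $\omega\in(M_1)_*$, we have
\begin{equation}\label{EqnVp}
V(1\otimes p)=(1\otimes p)V=1\otimes p.
\end{equation}
Hence $p$ is a contractive idempotent, that is, a projection. It is central in $L$, and $Lp=\mathbb Cp$.

In the next proof the first step is a familiar use of \eqref{EqnQG}, compare the appendix of \cite{BV}. The continuity argument is the one in \cite[Theorem~3.1]{FK}.

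\begin{lem}\label{LemMod}
$\hat\sigma_t(p)=p$ for all $t\in\mathbb R$.
\end{lem}

\begin{proof}
We have $\hat\tau_t(L)=L$ and $\hat\Delta(L)\subseteq L\otimes L$. For $x\in L$ and $\theta\in\hat M_*$, the first identity of \eqref{EqnQG} gives
\[
\hat\sigma_t\big((\iota\otimes\theta)\hat\Delta(x)\big)=(\iota\otimes\theta\hat\sigma'_t)\hat\Delta(\hat\tau_t(x))\in L.
\]
By the second identity, applied to $\hat M_1$, it follows that $\hat\sigma_t(L)\subseteq L$. So $p\hat\sigma_t(p)$ is a projection in $\mathbb Cp$. It is $\sigma$-weakly continuous in $t$ and therefore always equal to $p$. Thus $p\le\hat\sigma_t(p)$ for all $t$, and applying $\hat\sigma_{-t}$ gives the reverse inequalities.
\end{proof}

\subsection*{Homogeneous spaces}

We now recall from \cite{Cas} the objects that occur in the theorem. Right and left translation by the subgroup are the normal coactions $\beta\colon M\to M\otimes M_1$ and $\gamma\colon M\to M_1\otimes M$ determined by $(\beta\otimes\iota)(W)=W_{13}V_{23}$ and $(\gamma\otimes\iota)(W)=V_{13}W_{23}$, see \cite[Proposition~3.1]{VV}. The averages $T_\beta=(\iota\otimes\varphi_1)\beta$ and $T_\gamma=(\varphi_1\otimes\iota)\gamma$ satisfy
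\begin{equation}\label{EqnT}
(T_\beta\otimes\iota)(W)=W(1\otimes p),\qquad (T_\gamma\otimes\iota)(W)=(1\otimes p)W.
\end{equation}
(In \cite{Cas} left translation is written as a right coaction, which gives the same $T_\gamma$.) By \eqref{EqnVp} and \eqref{EqnT}, $T_\beta$ and $T_\gamma$ are commuting idempotents onto the fixed point algebras of $\beta$ and $\gamma$. The intersection of these algebras is $N=T_\beta T_\gamma(M)$. For $\omega$ in $N_*$ or in $M_*$ put $\tilde\omega=\omega T_\beta T_\gamma\in M_*$. Then
\begin{equation}\label{EqnTilde}
\lambda(\omega T_\beta)=\lambda(\omega)p,\qquad\lambda(\tilde\omega)=p\lambda(\omega)p,\qquad\omega\in M_*.
\end{equation}

\begin{dfn}
Set $\hat N=p\hat Mp$, $P_\gamma=p$, $P_\beta=\hat Jp\hat J\in\hat M'$, and
\[
\cI_N=\{\omega\in N_*\mid\tilde\omega\in\cI\},\qquad\cE=[\lambda(M_*)P_\beta P_\gamma\cH].
\]
The map $\omega\mapsto\tilde\omega$ identifies $N_*$ with the subalgebra $\lambda^{-1}(\hat N)$ of $M_*$. Let $\hat N_u$ be the enveloping C$^*$-algebra of $N_*^\sharp=\{\omega\in N_*\mid\tilde\omega\in M_*^\sharp\}$. Let $\rho$ be its representation $\omega\mapsto\lambda(\tilde\omega)$ on $P_\beta P_\gamma\cH$, which is called $\hat\pi_u\iota_u$ in \cite{Cas}.
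\end{dfn}

\begin{rmk}\label{RmkE}
The formula for $\cE$ in \cite[Remark~6.3]{Cas} is printed with bi-invariant functionals $\tilde\omega$ in place of arbitrary ones. Read literally it defines $P_\beta P_\gamma\cH$, to which $W$ need not restrict, as the pair of groups $(S_3,S_2)$ shows. The space used in the statement and proof of \cite[Theorem~7.1]{Cas} is the invariant subspace generated by $P_\beta P_\gamma\cH$, which is our $\cE$. Theorem~\ref{ThmPG} decomposes both spaces.
\end{rmk}

\begin{lem}\label{LemSpaces}
Let $z_0$ be the central support of $p$ in $\hat M$. Then $\cE=P_\beta\cH\subseteq z_0\cH$, and $\{\xi(\tilde\omega)\mid\omega\in\cI_N\}$ is a dense subspace of $P_\beta P_\gamma\cH$.
\end{lem}

\begin{proof}
By Lemma~\ref{LemMod} and (E),
\begin{equation}\label{EqnRight}
xp\in\nhat\quad\text{and}\quad P_\beta\hat\Lambda(x)=\hat\Lambda(xp)\qquad\text{for }x\in\nhat.
\end{equation}
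As $xp=z_0xp$, we get $P_\beta\le z_0$. Since $[\hat Mp\cH]=z_0\cH$, it follows that $\cE=P_\beta z_0\cH=P_\beta\cH$.

By \eqref{EqnI}, \eqref{EqnTilde} and \eqref{EqnRight}, $\theta\in\cI$ implies $\tilde\theta\in\cI$ and $\xi(\tilde\theta)=P_\beta P_\gamma\xi(\theta)$. So $\{\xi(\tilde\omega)\mid\omega\in\cI_N\}=P_\beta P_\gamma\xi(\cI)$, and $\xi(\cI)$ is dense in $\cH$.
\end{proof}

\subsection*{Spherical corepresentations}

\begin{dfn}
For a corepresentation $U$, the space $\cH_U^{M_1}$ of $M_1$-invariant vectors consists of the $v\in\cH_U$ such that $(\theta T_\beta\otimes\iota)(U)v=(\theta\otimes\iota)(U)v$ for all $\theta\in M_*$. Put $\ICMM=\{U\in\ICM\mid\cH_U^{M_1}\ne0\}$.
\end{dfn}

By \eqref{EqnTilde} we have $(\theta T_\beta)*\tilde\omega=\theta*\tilde\omega$, so the range of $(\tilde\omega\otimes\iota)(U)$ lies in $\cH_U^{M_1}$. Restricting these operators to $\cH_U^{M_1}$ gives a representation $\pi_U^\natural$ of $\hat N_u$.

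\section{Central decompositions}\label{SectCen}

In this section $\hat M_u$ is separable and $z$ is a central projection of $\hat M$. The subgroup plays no role here.

We first note the standard fact that $\cH$ is separable. Take a norm dense sequence $(x_k)$ in $\lambda(\cI)$. If $a\in\hat M$ annihilates every $\hat\Lambda(x_k)$, then $ax_k=0$ for all $k$, so $a=0$. These vectors are therefore cyclic for $\hat M'=\hat J\hat M\hat J$, which means that $\cH=[\hat Jx_j\hat J\hat\Lambda(x_k)\mid j,k\in\mathbb N]$. In particular $M_*$ and $\hat M_*$ are separable.

\begin{dfn}\label{DfnCen}
A \emph{central decomposition} of $\hat Mz$ consists of a standard measure $\mu$ on $\ICM$, a measurable field of Hilbert spaces $\cH_U$ carrying representatives $U$ of the classes, and an isomorphism $\hat Mz\to\int^\oplus B(\cH_U)\,d\mu(U)$, written $xz\mapsto(x_U)_U$, such that for each $\omega\in M_*$
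\begin{equation}\label{EqnFibre}
\lambda(\omega)_U=(\omega\otimes\iota)(U)\qquad\text{for almost all }U.
\end{equation}
\end{dfn}

\begin{prop}\label{PropCen}
If $\hat Mz$ is of type~I, then it has a central decomposition.
\end{prop}

\begin{proof}
Write $\hat Mz$ as in (A). By (B) we have $\hat\vartheta(a)z=\int^\oplus_X\pi_s(a)\,dm(s)$ for representations $\pi_s$ of $\hat M_u$, and we may take $s\mapsto\pi_s$ Borel. By Kaplansky's density theorem and (B), for each $x\in\hat Mz$ there is a sequence $(a_k)$ in $\hat M_u$ with $\pi_s(a_k)\to x_s$ strongly for almost all $s$.

Apply this to the constant matrix units over each $X_n$, and to the indicator functions of a countable family of Borel sets that separates the points of $X$. After discarding one Borel null set, every $\pi_s$ is irreducible. Moreover, given $s\ne s'$, some sequence tends to $1$ in one of $\pi_s,\pi_{s'}$ and to $0$ in the other, so they are inequivalent. Thus the map $c\colon X\to\ICM$ that sends $s$ to the class of $\pi_s$ is Borel and injective.

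For a Borel set $Y\subseteq X_n$, the preimage of $c(Y)$ in $\mathrm{Irr}_n$ is the image of the Borel map
\[
Y\times\big(\mathcal U(\ell^2_n)/\mathbb T\big)\to\mathrm{Irr}_n,\qquad(s,u)\mapsto u\pi_s(\cdot)u^*,
\]
where $\mathcal U(\ell^2_n)/\mathbb T$ is the projective unitary group, a Polish group. This map is injective by Schur's lemma, so $c(Y)$ is Borel by (C). Hence $c$ is a Borel isomorphism onto a Borel set, and we transport the measure and the field along $c$. Then \eqref{EqnFibre} holds for $\omega\in M_*^\sharp$, and by norm continuity for all $\omega\in M_*$.
\end{proof}

Fix any central decomposition of $\hat Mz$. Let $h$ be the density of $\hat\varphi|_{\hat Mz}$ with respect to the trace $\tr(x)=\int\Tr(x_U)\,d\mu(U)$, and put $b=(1+h)^{-1}\in\hat Mz$. Both $b$ and $1-b$ are injective on $z\cH$, so almost all of their fibres are injective. Hence
\[
D_U=(b_U^{-1}-1)^{-1/2}
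\]
is a measurable field of strictly positive self-adjoint operators, and $h=\int^\oplus D_U^{-2}\,d\mu(U)$.

\begin{prop}\label{PropQ}
For $x\in\nhat\cap\hat Mz$ and almost all $U$, the operator $x_UD_U^{-1}$ is bounded and its closure is Hilbert--Schmidt. The map $\hat\Lambda(x)\mapsto(x_U\cdot D_U^{-1})_U$ extends to a unitary
\[
\cQ\colon z\cH\to\int^\oplus B_2(\cH_U)\,d\mu(U).
\]
\end{prop}

\begin{proof}
Let $e_n$ be the spectral projection of $h$ for $[1/n,n]$. The quantity $\tr(xh_\varepsilon e_nx^*)$ increases with $n$ and with $1/\varepsilon$. Exchanging the two suprema and using monotone convergence, we get
\[
\hat\varphi(x^*x)=\sup_n\tr(xhe_nx^*)=\int\sup_n\big\|x_UD_U^{-1}(e_n)_U\big\|_2^2\,d\mu(U).
\]
The sequence $x_UD_U^{-1}(e_n)_U$ has orthogonal increments, so it converges in $B_2(\cH_U)$ wherever the integrand is finite. On the domain of $D_U^{-1}$ it converges pointwise to $x_UD_U^{-1}$. This proves the first claim and shows that $\cQ$ is isometric on the dense subspace $z\hat\Lambda(\nhat)$ of $z\cH$.

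If $y\in\hat Mz$ and $\tr(y^*y)<\infty$, then $x=yh^{-1/2}e_n$ lies in $\nhat$ by the same formula, and $\cQ\hat\Lambda(x)=((ye_n)_U)_U$. These fields are dense, so $\cQ$ is onto.
\end{proof}

\begin{rmk}\label{RmkDes}
For $z=1$ this is how the Plancherel measure $\mu$, the operators $D_U$ and the Plancherel transform $\cQ$ of \cite[Theorem~3.4.1]{Des} are defined; see the accounts in \cite[Section~3]{CK} and \cite[proof of Theorem~7.1]{Cas}. These data are unique up to the choice of representatives and of a measure in the class of $\mu$, see \cite[Section~3]{Kra}. Definition~\ref{DfnCen} leaves both choices free.
\end{rmk}

\section{The Plancherel--Godement theorem}\label{SectPG}

The following is \cite[Theorem~7.1]{Cas} without the assumptions that $(M,\Delta)$ is unimodular and that $\hat N_u$ is separable. All integrals with respect to $\mu^{M_1}$ are over $\ICMM$.

\begin{thm}[Plancherel--Godement]\label{ThmPG}
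Let $(M_1,\Delta_1)$ be a compact closed quantum subgroup of a locally compact quantum group $(M,\Delta)$, with $\hat N$ of type~I and $\hat M_u$ separable. Then $\ICMM$ carries a standard measure $\mu^{M_1}$, a measurable field of Hilbert spaces $(\cH_U)_U$ with measurable subfield $(\cH_U^{M_1})_U$, and a measurable field of strictly positive self-adjoint operators $D_U^{M_1}$ on $\cH_U^{M_1}$, and there is a unitary
\[
\cQ^{M_1}\colon\cE\to\int^\oplus\cH_U\otimes\overline{\cH_U^{M_1}}\,d\mu^{M_1}(U),
\]
such that the following hold.
\begin{enumerate}\itemsep=2pt
\item[\rm(1)] If $\omega\in\cI_N$, then for almost all $U$ the operator $(\tilde\omega\otimes\iota)(U)(D_U^{M_1})^{-1}$ is bounded, and its closure $F_U(\omega)$ belongs to $B_2(\cH_U^{M_1})$.
\item[\rm(2)] If $\omega_1,\omega_2\in\cI_N$, then
\[
\langle\xi(\tilde\omega_1),\xi(\tilde\omega_2)\rangle=\int\Tr\big(F_U(\omega_2)^*F_U(\omega_1)\big)\,d\mu^{M_1}(U).
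\]
The map $\xi(\tilde\omega)\mapsto(F_U(\omega))_U$ extends to a unitary
\[
\cQ_0^{M_1}\colon P_\beta P_\gamma\cH\to\int^\oplus\cH_U^{M_1}\otimes\overline{\cH_U^{M_1}}\,d\mu^{M_1}(U).
\]
\item[\rm(3)] $\cQ_0^{M_1}$ carries $\rho$ to $\int^\oplus\pi_U^\natural\otimes1\,d\mu^{M_1}(U)$.
\item[\rm(4)] $\cQ^{M_1}$ extends $\cQ_0^{M_1}$ and carries the restriction of $W$ to $\cE$ to $\int^\oplus U\otimes1\,d\mu^{M_1}(U)$.
\item[\rm(5)] Suppose that $\hat M$ is of type~I, and let $\mu$, $D_U$, $\cQ$ be Desmedt's data, see Remark~{\rm\ref{RmkDes}}. Then $\ICMM$ is $\mu$-measurable, and $\cH_U^{M_1}$ reduces $D_U$ for $\mu$-almost all $U$. Properties {\rm(1)--(4)} hold for
\begin{equation}\label{EqnChoice}
\mu^{M_1}=\mu|_{\ICMM},\qquad D_U^{M_1}=D_U|_{\cH_U^{M_1}},\qquad\cQ^{M_1}=\cQ|_{\cE}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Being of type~I, $\hat N$ has an Abelian projection $q$ whose central support in $\hat N$ is $p$. It is Abelian in $\hat M$ as well, since $q\hat Mq=q\hat Nq$. A central projection of $\hat M$ that majorizes $q$ also majorizes $p$, so the central support of $q$ in $\hat M$ is $z_0$. Hence $\hat Mz_0$ is of type~I, and it has a central decomposition by Proposition~\ref{PropCen}.

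Now let $z\ge p$ be any central projection and take any central decomposition of $\hat Mz$, with $\mu$, $D_U$, $\cQ$ as in Section~\ref{SectCen}. We show that the data \eqref{EqnChoice} are well defined and satisfy (1)--(4). The case $z=z_0$ then gives the existence statement, and the case $z=1$ gives (5).

\smallskip
\emph{The fibres of $p$.} By \eqref{EqnTilde}, \eqref{EqnFibre} and the separability of $M_*$, for all $U$ outside one null set we have
\[
(\theta T_\beta\otimes\iota)(U)=(\theta\otimes\iota)(U)\,p_U\qquad\text{for all }\theta\in M_*.
\]
Since $U$ is unitary, its slices have no common kernel. Therefore
\[
\cH_U^{M_1}=p_U\cH_U .
\]
So these spaces form a measurable field of subspaces, and $\ICMM$ agrees up to a null set with the measurable set $\{U\mid p_U\ne0\}$. The restriction $\mu^{M_1}$ of $\mu$ is again standard.

By Lemma~\ref{LemMod} and (D), $p$ commutes with all $h^{it}$, hence with $b$. Thus $p_U$ commutes with $b_U$ almost everywhere, which means that $\cH_U^{M_1}$ reduces $D_U$. The restrictions $D_U^{M_1}$ therefore form a measurable field of strictly positive self-adjoint operators.

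\smallskip
\emph{The corners.} Let $a\in\hat M$ and $v\in z\cH$. The definition of $\cQ$ and \eqref{EqnRight} give
\begin{equation}\label{EqnLR}
(\cQ av)_U=a_U(\cQ v)_U,\qquad(\cQ P_\beta v)_U=(\cQ v)_U\,p_U .
\end{equation}
Indeed, it suffices to take $v=\hat\Lambda(x)$ with $x\in\nhat\cap\hat Mz$. The first identity is then immediate. The second reads $(x_Up_U)\cdot D_U^{-1}=(x_U\cdot D_U^{-1})p_U$, and it holds because $p_U$ commutes with $D_U$.

By \eqref{EqnLR} and Lemma~\ref{LemSpaces}, $\cQ$ maps $\cE=P_\beta\cH$ onto the square integrable fields with $y_U=y_Up_U$, and it maps $P_\beta P_\gamma\cH$ onto those with $y_U=p_Uy_Up_U$. In other words,
\begin{equation}\label{EqnCorners}
\cQ\cE=\int^\oplus\cH_U\otimes\overline{\cH_U^{M_1}}\,d\mu^{M_1}(U),\qquad
\cQ P_\beta P_\gamma\cH=\int^\oplus\cH_U^{M_1}\otimes\overline{\cH_U^{M_1}}\,d\mu^{M_1}(U).
\end{equation}
In particular $\cQ^{M_1}$ is a unitary onto the required space.

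\smallskip
\emph{Properties {\rm(1)--(4)}.} Let $\omega\in\cI_N$ and $x=\lambda(\tilde\omega)$. Then $x=pxp\in\nhat\cap\hat Mz$ and $\hat\Lambda(x)=\xi(\tilde\omega)$. With respect to $\cH_U=p_U\cH_U\oplus(1-p_U)\cH_U$, the operator $x_UD_U^{-1}$ acts as $(\tilde\omega\otimes\iota)(U)(D_U^{M_1})^{-1}$ on the first summand and as $0$ on the second. So Proposition~\ref{PropQ} gives (1) and
\[
\cQ\xi(\tilde\omega)=(F_U(\omega))_U.
\]
Together with \eqref{EqnCorners} and the density in Lemma~\ref{LemSpaces}, this proves (2) and shows that $\cQ_0^{M_1}$ is the restriction of $\cQ^{M_1}$.

Finally, use \eqref{EqnFibre} in the first identity of \eqref{EqnLR}. Taking $a=\lambda(\theta)$ with $\theta\in M_*$ gives (4). Taking $a=\lambda(\tilde\omega)$ with $\omega\in N_*^\sharp$ gives (3) on a dense subalgebra of $\hat N_u$, and hence on all of $\hat N_u$.
\end{proof}

\begin{rmk}
The proof identifies $\hat N$ with $\int^\oplus B(\cH_U^{M_1})\,d\mu^{M_1}(U)$. If $\hat N$ is Abelian, almost every $\cH_U^{M_1}$ is therefore one-dimensional. The scalars $(D_U^{M_1})^{-2}$ can then be absorbed into the measure, and (2) takes the classical form.
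\end{rmk}

\section{Example: a central extension of $\mathbb Z^2$}\label{SectEx}

One cannot always take $z=1$ in the proof, even for groups. Fix an irrational number $\alpha$ and give $G=\mathbb T\times\mathbb Z^2$ the product
\[
(s,m,n)(s',m',n')=(ss'e^{2\pi i\alpha nm'},\,m+m',\,n+n').
\]
Let $M=L^\infty(G)$, and let the subgroup be the centre $\mathbb T$. The characters $s\mapsto s^k$ of the centre split $\hat M$ into summands indexed by $k\in\mathbb Z$. The summand for $k=0$ is $\hat N=\hat Mz_0\simeq L^\infty(\mathbb T^2)$. For $k\ne0$ the summand is the von Neumann algebra of the irrational rotation by $k\alpha$, which is a factor of type~II$_1$. So Theorem~\ref{ThmPG} applies, although $\hat M$ is not of type~I.

\end{document}
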